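# The Wasserstein spatial depth determines the law of a random measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bachoc, González-Sanz, Loubes and Yao proved that their Wasserstein spatial depth takes values in $[0,1]$, vanishes at infinity, and is invariant under isometries when $d\ge2$. We prove three stronger results in every dimension. First, the depth determines the underlying law among laws of uniformly bounded densities on a ball; for atomless laws, its values near infinity suffice. Second, the vector field defining the depth, or the masses of Wasserstein balls, determine the law under a moment condition alone. Third, the maps preserving the depth are exactly the similarities.

## 1. Introduction

Let $\mathcal P$ be the space of probability measures on $\mathbb R^d$ with $M(P)=\int|x|^2dP<\infty$. Its metric is $W(P,Q)^2=\min\int|x-y|^2d\gamma$, the minimum being over couplings. A *law* is a Borel probability measure $\mathbf P$ on $\mathcal P$.

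Let $\mathcal P^{ac}$ be the set of absolutely continuous elements of $\mathcal P$. For $Q\in\mathcal P^{ac}$, let $T_{Q,P}$ be the optimal map from $Q$ to $P$. The spatial distribution function and the Wasserstein spatial depth of [1] are
$$S(Q;\mathbf P)=\int\frac{I-T_{Q,P}}{W(Q,P)}\,d\mathbf P(P)\in L^2(Q),\qquad D(Q;\mathbf P)=1-\|S(Q;\mathbf P)\|_{L^2(Q)},$$
with $0/0=0$.

### Previous results

The main theorem of [1] (Theorem 5.1) says that $D\in[0,1]$, that $D$ vanishes at infinity, and that $D$ is invariant under isometries if $d\ge2$. The last part uses Kloeckner's classification of isometries [8]. The theorem does not say whether $D$ distinguishes laws, and the power result for the two-sample test in [1] assumes a difference between depths. Later work [15] applies $D$ to clustering.

In linear spaces the identification problem is solved. Koltchinskii [9] proved that the spatial distribution function determines a measure on $\mathbb R^d$. González-Sanz and Konen [7] recently proved that the spatial depth does too. For $d\ge2$, however, $\mathcal P$ is curved and the expected distance need not be geodesically convex.

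A related question is whether laws are determined by the masses of balls, that is, by the distance profiles of Dubey, Chen and Müller [6]. This fails on some compact metric spaces [5]. It holds on separable Banach spaces [12] and on subsets of Hilbert space [13], which covers $d=1$. Strong negative type [10] is another standard sufficient condition; its status for $\mathcal P$ is raised in [1, §9.7]. That route is closed for $d\ge3$, since [3] implies that $\mathcal P$ is not of negative type.

### New results

Let $\mathcal K=\mathcal K(R,L)$ be the set of $P\in\mathcal P^{ac}$ supported in the closed ball $\mathbb B_R$ whose $d$ coordinate marginals have densities at most $L$. Every law satisfying the regularity Assumption 6.5 of [1] is carried by some $\mathcal K$. We require no lower bound on the densities and no convexity of the supports.

**Theorem 1.** *Let $\mathbf P,\widetilde{\mathbf P}$ be laws carried by $\mathcal K$. If $D(\cdot;\mathbf P)=D(\cdot;\widetilde{\mathbf P})$ on $\mathcal P^{ac}$, then $\mathbf P=\widetilde{\mathbf P}$. If both laws are atomless, it suffices that the depths agree outside a bounded set.*

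Some hypothesis is necessary. If $P\ne P'$ are singular, the laws $p\delta_P+(1-p)\delta_{P'}$ and $(1-p)\delta_P+p\delta_{P'}$ have the same depth on $\mathcal P^{ac}$. For $S$ and for balls, no regularity is needed.

**Theorem 2.** *Suppose that*
$$\int_{\{M\le R\}}\int|x|^k\,dP(x)\,d\mathbf P(P)<\infty\qquad\text{for all }R>0,\ k\in\mathbb N.\tag{1}$$
*For an arbitrary law $\widetilde{\mathbf P}$, the following are equivalent:*

- *(a) $\mathbf P=\widetilde{\mathbf P}$;*
- *(b) $S(Q;\mathbf P)=S(Q;\widetilde{\mathbf P})$ for all $Q\in\mathcal P^{ac}$;*
- *(c) $\mathbf P$ and $\widetilde{\mathbf P}$ agree on all balls of $\mathcal P$.*

*Moreover, if $\Omega\subset\mathbb R^d$ is compact with nonempty interior, then all Borel probability measures on the metric space $(\mathcal P(\Omega),W)$ are determined by their values on its balls.*

**Theorem 3.** *Let $d\ge1$.*

- *(a) If $F:\mathcal P\to\mathcal P$, not necessarily onto, multiplies all distances by a positive constant, then $D(FQ;F_\#\mathbf P)=D(Q;\mathbf P)$ for every law $\mathbf P$ whenever $Q,FQ\in\mathcal P^{ac}$.*
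- *(b) Conversely, if $F:\mathcal P^{ac}\to\mathcal P^{ac}$ satisfies this identity for all $Q$ and all laws on $\mathcal P^{ac}$ with at most two support points, then $F$ multiplies all distances by a positive constant.*

Thus Theorem 3 removes the dimension restriction in the main theorem of [1] and proves the converse. Theorem 1 shows that the manner in which the depth vanishes at infinity encodes the whole law.

After a fixed preprocessing, the depth identifies every law. Let $U$ be uniform on $\mathbb B_1$, let $\tau(x)=x/(1+|x|)$, and put $J(P)=(\tau_\#P)*U$.

**Corollary 4.** *The map $\mathbf P\mapsto D(\cdot;J_\#\mathbf P)$ is injective on the set of all laws. It yields a two-sample test that is consistent for every pair of atomless laws.*

To my knowledge, Theorems 1 and 2 are the first results of their kind for $d\ge2$. I do not claim that their hypotheses are optimal. In particular, I do not know whether (1) can be dropped.

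Both proofs use optimal transport to cut a random measure along a hyperplane. They use reference measures with widely separated scales, an idea familiar from the approximation of Knothe's map by Brenier maps [4]. The main task is to recover the information on the smaller scale exactly.

## 2. Preliminaries

A *test measure* is a compactly supported element of $\mathcal P^{ac}$. Write $U(b,\eta)$ for the uniform measure on the ball with centre $b$ and radius $\eta$. For a unit vector $e$, put $x_e=\langle x,e\rangle$.

Let $\pi$ be a finite measure with finite second moment and mass $|\pi|>0$. Define
$$C(Q,\pi)=\max\Big\{\int\langle x,y\rangle\,d\gamma:\ \gamma\text{ couples }\pi\text{ and }|\pi|Q\Big\}.$$
Then $W(Q,P)^2=M(Q)-2C(Q,P)+M(P)$. For $Q\in\mathcal P^{ac}$ and $|\pi|=|\pi'|$, write $T_{Q,\pi}=T_{Q,\pi/|\pi|}$ and
$$\Gamma(Q;\pi,\pi')=|\pi|\int\langle T_{Q,\pi},T_{Q,\pi'}\rangle\,dQ.$$
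Translating or dilating $Q$ does not change $\Gamma$.

We use the following standard facts [2, 14].

- A plan is optimal if and only if it is carried by the subdifferential of a convex function. In particular, its support is monotone and its submeasures are optimal.
- The optimal plan is unique if one marginal is absolutely continuous.
- Under $W$-convergence of the marginals, $C$ is continuous and limits of optimal plans are optimal.
- The map $P\mapsto T_{Q,P}\in L^2(Q)$ is continuous [1, §5.4].

If $Q=\sum_l\beta_lQ_l$ is a mixture of test measures, then $\pi$ splits into the pieces $\pi_l=|\pi|\beta_l(T_{Q,\pi})_\#Q_l$, and
$$C(Q,\pi)=\sum_lC(Q_l,\pi_l),\qquad\Gamma(Q;\pi,\pi')=\sum_l\Gamma(Q_l;\pi_l,\pi_l').\tag{2}$$

The next lemma shows that a small mass sent to infinity acts like an extra orthogonal coordinate.

**Lemma 5.** *Let $Q$ be a test measure, $\rho>0$, and*
$$Q_\varepsilon=(1-\varepsilon)Q+\varepsilon\,U(\rho\varepsilon^{-1/2}e,1).$$
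*Let $G_\varepsilon$ equal $\varepsilon^{-1/2}e$ on the support of the second component and $0$ elsewhere. It is a unit vector of $L^2(Q_\varepsilon)$ for small $\varepsilon$. For all $P,P'\in\mathcal P$, as $\varepsilon\to0$,*
$$M(Q_\varepsilon)\to M(Q)+\rho^2,\qquad C(Q_\varepsilon,P)\to C(Q,P),$$
$$\Gamma(Q_\varepsilon;P,P')\to\Gamma(Q;P,P'),\qquad\langle I-T_{Q_\varepsilon,P},G_\varepsilon\rangle\to\rho.$$

*Proof.* The first limit and the identity $\langle I,G_\varepsilon\rangle=\rho$ are direct computations. Split $P=\pi_0+\pi_1$ as in (2). Since $\pi_1\le P$ has mass $\varepsilon$, we have $\int|x|^2d\pi_1\to0$ and $\pi_0/(1-\varepsilon)\to P$ in $W$. By Cauchy–Schwarz, the terms of (2) involving $\pi_1$ tend to zero, and so does $\langle T_{Q_\varepsilon,P},G_\varepsilon\rangle$. The other terms converge by continuity. ∎

## 3. Proof of Theorem 1

Assume that the two depths agree outside a bounded set. We transfer this identity to a Hilbert space.

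### Step 1. Good pairs

For bounded Borel functions $c$ on $\mathcal K$ and $g$ on $\mathcal K^2$, put
$$\Phi_{\mathbf P}(\lambda;c,g)=\iint\frac{\lambda-c(P)-c(P')+g(P,P')}{\sqrt{\lambda-2c(P)+M(P)}\,\sqrt{\lambda-2c(P')+M(P')}}\,d\mathbf P(P)\,d\mathbf P(P').$$
Call $(c,g)$ *good* if $\Phi_{\mathbf P}=\Phi_{\widetilde{\mathbf P}}$ for all large $\lambda$. Good pairs have three properties.

**(G1)** The equality holds for every $\lambda>\sup(2c-M)$, because both sides are analytic there.

**(G2)** A uniformly bounded limit of good pairs is good, where convergence is almost everywhere for $\mathbf P+\widetilde{\mathbf P}$ and its square. This follows from (G1) and dominated convergence.

**(G3)** If $(c+tc_1,g)$ is good for all $t$ in an open interval, then it is good for all real $t$. Indeed, fix a large $T$ and $\lambda>2\|c\|_\infty+2T\|c_1\|_\infty$. Both sides are analytic in $t\in(-T,T)$, and by (G1) they agree on an interval.

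A *decomposition* is a finite family of Borel maps $P\mapsto P_\alpha$ into nonnegative measures such that $\sum_\alpha P_\alpha=P$ and the masses $m_\alpha=|P_\alpha|>0$ do not depend on $P$. Call it *good* if
$$\Big(\sum_\alpha C(Q_\alpha,P_\alpha),\ \sum_\alpha\Gamma(Q_\alpha;P_\alpha,P'_\alpha)\Big)\tag{3}$$
is a good pair for every choice of test measures $Q_\alpha$.

The decomposition with one piece is good. To see this, take $Q_\varepsilon$ from Lemma 5. Since $M(Q_\varepsilon)\ge\rho^2$, for large $\rho$ this measure lies outside $\mathcal K$ and outside the exceptional bounded set. Expanding the square gives
$$(1-D(Q_\varepsilon;\mathbf P))^2=\Phi_{\mathbf P}\big(M(Q_\varepsilon);\,C(Q_\varepsilon,\cdot),\,\Gamma(Q_\varepsilon;\cdot,\cdot)\big).$$
The integrand is an inner product of unit vectors, so dominated convergence applies as $\varepsilon\to0$. We obtain the required equality at $\lambda=M(Q)+\rho^2$.

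### Step 2. Cutting a piece

**Lemma 6.** *Take a good decomposition, one of its pieces $\pi=P_\alpha$ of mass $m$, and a coordinate vector $e$. For $\theta\in(0,1)$, cut $\pi$ by a hyperplane $\{x_e=h\}$, with $h=h(P)$, into a lower part $\pi^-$ of mass $m^-=\theta m$ and an upper part $\pi^+$ of mass $m^+=(1-\theta)m$. For Lebesgue-almost every $\theta$, the resulting decomposition is good.*

*Proof.* A quantile function has at most countably many jumps. By Fubini, almost every $\theta$ therefore has the following property: for $(\mathbf P+\widetilde{\mathbf P})$-almost every $P$,
$$\pi^-(x_e>h-\delta)>0\quad\text{and}\quad\pi^+(x_e<h+\delta)>0\qquad\text{for all }\delta>0.\tag{4}$$
Fix such a $\theta$ and test measures $Q^\pm$ supported in $\mathbb B_r$. The contributions of the other pieces to (3) stay fixed throughout, and we omit them.

For small $w>0$, put $a=4RrL/w>r$ and
$$\nu^-=(m^--w)Q^-+w\delta_{ae},\qquad\nu^+=(m^+-w)Q^++w\delta_{-ae}.$$
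Let $\gamma^\pm$ be the optimal plan between $\pi^\pm$ and $\nu^\pm$. Write $\pi^-=\pi_1+\pi_2$ and $\pi^+=\pi_3+\pi_4$, where $\pi_2,\pi_3$ are the parts sent to the two atoms. These pieces are Borel in $P$, by uniqueness and stability of optimal plans.

*Claim. For $t>a$, translate the target of $\gamma^-$ by $-te$ and that of $\gamma^+$ by $te$. The sum of the two plans is optimal.*

By Kantorovich duality, $\gamma^-$ is carried by the subdifferential of a function
$$\psi^-(x)=\max\{\psi_1(x),\ a(x_e-h)\},$$
where $\psi_1$ is convex and $r$-Lipschitz, and the second term attains the maximum $\pi_2$-almost everywhere. Here we have chosen the additive constant conveniently.

The strip $\{h-w/(2L)<x_e\le h\}$ has $\pi$-mass at most $w/2$, whereas $|\pi_2|=w$. So the second term attains the maximum at some $x^0\in\mathbb B_R$ with $x^0_e\le h-w/(2L)$. For $x\in\mathbb B_R$ with $x_e\ge h$, it follows that
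$$a(x_e-h)-\psi_1(x)\ \ge\ a(x_e-x^0_e)-r|x-x^0|\ \ge\ \frac{aw}{2L}-2Rr=0.$$
Thus $\psi^-\ge a(x_e-h)$ everywhere, with equality on $\mathbb B_R\cap\{x_e\ge h\}$. Symmetrically, $\gamma^+$ has a potential $\psi^+\ge-a(x_e-h)$, with equality on $\mathbb B_R\cap\{x_e\le h\}$. Consider the convex function
$$\psi(x)=\max\{\psi^-(x)-t(x_e-h),\ \psi^+(x)+t(x_e-h)\}.$$
On $\mathbb B_R\cap\{x_e\le h\}$, the first term is nonnegative and the second is nonpositive. On $\mathbb B_R\cap\{x_e\ge h\}$, the reverse holds. A subgradient of a term attaining the maximum is a subgradient of $\psi$. Hence both translated plans are carried by $\partial\psi$, which proves the claim.

Now replace the two atoms of the translated target by uniform measures on balls of radius $\eta$. After normalisation this is a test measure, which we use as $Q_\alpha$ in (3). Let $\eta\to0$. The four components have disjoint supports, and the limiting optimal plan is unique because $\pi$ is absolutely continuous. So the four pieces in (2) converge to $\pi_1,\dots,\pi_4$. By (2) and (G2), the pair $(c_w+tc_1,g_w)$ is good for every $t>a$, where
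$$c_w=C(Q^-,\pi_1)+C(Q^+,\pi_4)+a\int x_e\,d(\pi_2-\pi_3),\qquad c_1=\int x_e\,d(\pi^+-\pi^-),$$
$$g_w=\Gamma(Q^-;\pi_1,\pi_1')+\Gamma(U;\pi_2,\pi_2')+\Gamma(U;\pi_3,\pi_3')+\Gamma(Q^+;\pi_4,\pi_4').$$
None of these three functions depends on $t$. By (G3), $(c_w,g_w)$ is good.

Finally let $w\to0$. Then $\pi_1\to\pi^-$, $\pi_4\to\pi^+$, and the two middle terms of $g_w$ are $O(w)$. The last term of $c_w$ equals
$$-a\int|x_e-h|\,d(\pi_2+\pi_3).\tag{5}$$
It is uniformly bounded because $aw$ is constant.

Monotonicity of $\gamma^-$ gives $x_e\ge x'_e-2Rr/a$ for $x\in\operatorname{supp}\pi_2$ and $x'\in\operatorname{supp}\pi_1$. Under (4), for each $\delta>0$ the measure $\pi_1$ charges $\{x_e>h-\delta\}$ once $w$ is small. Hence $|x_e-h|\to0$ uniformly on $\operatorname{supp}\pi_2$, and likewise on $\operatorname{supp}\pi_3$. So (5) tends to zero almost everywhere, and (G2) completes the proof. ∎

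### Step 3. A map into Hilbert space

We cut recursively, as in a $k$-d tree. Start with one piece. At each generation, cut every piece using Lemma 6 with some $\theta\in[1/3,2/3]$, cycling through the coordinate directions from one generation to the next. Every generation is a good decomposition.

Each piece lies in a box obtained by cutting $[-R,R]^d$. A generation of cuts in one direction multiplies the mass-weighted average side length in that direction by at most $2/3$. Therefore, at generation $n$,
$$\delta_n:=\sup_{P\in\mathcal K}\sum_\alpha m_\alpha\operatorname{diam}(\operatorname{supp}P_\alpha)\longrightarrow0.$$

Associate with the pieces nested intervals $I_\alpha\subset[0,1]$ of lengths $m_\alpha$. Let $Y^n_P$ equal the mean of $P_\alpha/m_\alpha$ on each interval $I_\alpha$ of generation $n$. This is a bounded martingale, so it converges in $\mathcal H=L^2([0,1];\mathbb R^d)$ to some $Y_P$. Since $\delta_n\to0$, the distribution of $Y_P$ is $P$. In particular, $P\mapsto Y_P$ is a Borel injection and $\|Y_P\|^2=M(P)$.

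Let $Z\in\mathcal H$ be constant on the intervals of some generation. For large $n$, let $z_\alpha$ be its values at generation $n$. Take $Q_\alpha=U(z_\alpha,1/n)$ in (3). The first entry is within $R/n$ of $\langle Z,Y^n_P\rangle$, and the second is within $R\delta_n$ of $\langle Y^n_P,Y^n_{P'}\rangle$. By (G2) and the density of such $Z$,
$$\big(\langle Z,Y_P\rangle,\ \langle Y_P,Y_{P'}\rangle\big)\quad\text{is good for every }Z\in\mathcal H.\tag{6}$$

### Step 4. Conclusion

Apply (G1) to (6) with $\lambda=\|Z\|^2+\rho^2$, $\rho>0$. Writing $\mathbb E$ for integration against $\mathbf P$, we have
$$\Phi_{\mathbf P}=\bigg\|\mathbb E\frac{Z-Y_P}{\sqrt{\|Z-Y_P\|^2+\rho^2}}\bigg\|^2+\bigg(\mathbb E\frac{\rho}{\sqrt{\|Z-Y_P\|^2+\rho^2}}\bigg)^2.$$
Letting $\rho\to0$ shows that $\|s(Z)\|^2+p(Z)^2$ is the same for both laws, where
$$s(Z)=\mathbb E\frac{Z-Y_P}{\|Z-Y_P\|},\qquad p(Z)=\mathbf P(Y_P=Z).$$

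For $Q\in\mathcal K$, the same computation applies in $L^2(Q)$ to the one-piece decomposition, with $I,T_{Q,P}$ in place of $Z,Y_P$. It shows that $(1-D(Q;\mathbf P))^2+\mathbf P(\{Q\})^2$ is the same for both laws. Under either hypothesis of the theorem, the laws therefore give the same mass to every point. Hence they have the same $p(Z)$, and so the same $\|s(Z)\|$.

We have reached the linear problem of [7], and we finish with a short argument. The convex function $f(Z)=\mathbb E\|Z-Y_P\|$ has as subdifferential the closed ball with centre $s(Z)$ and radius $p(Z)$. Thus
$$\operatorname{dist}(0,\partial f(Z))=(\|s(Z)\|-p(Z))_+.$$
By [11], two continuous convex functions on a Hilbert space that are bounded below, and whose minimal subgradients have equal norms everywhere, differ by a constant. So $f-\tilde f$ is constant.

Let $\sigma$ be the image of $\mathbf P-\widetilde{\mathbf P}$ under $P\mapsto Y_P$. It has total mass zero, so $\iint\|z-z'\|\,d\sigma\,d\sigma=0$. Separable Hilbert spaces have strong negative type [10]: for a difference of probability measures with finite first moments, this equality forces $\sigma=0$. Since $P$ is the distribution of $Y_P$, we conclude that $\mathbf P=\widetilde{\mathbf P}$. ∎

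## 4. Proof of Theorem 2

Without a density bound, the exact decoupling of Lemma 6 is unavailable. We replace it by an induction on moments.

Call a finite signed Borel measure $\mu$ on $\mathcal P$ *invisible* if:

- **(I1)** $M$ is bounded $|\mu|$-almost everywhere;
- **(I2)** $\iint|x|^k\,dP\,d|\mu|<\infty$ for all $k$;
- **(I3)** for every compactly supported $Q$, the image of $\mu$ under $C(Q,\cdot)$ is zero.

Under (I1), $C(Q,\cdot)$ is bounded. So (I3) is equivalent to $\int C(Q,P)^kd\mu=0$ for all $k\ge0$. We shall prove that invisible measures vanish.

### Step 1. Projections

Fix a unit vector $e$. Let
$$q(v)=\inf\{c:P(x_e\le c)>v\},\qquad0<v<1,$$
be the right-continuous quantile function of $x_e$ under $P$. For $u\in[0,1)$, let $\mathcal F_u$ be the $\sigma$-field on $\mathcal P$ generated by the $q(v)$ with $v>u$. For $u>0$, the variable $q(u)$ is also $\mathcal F_u$-measurable.

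**Lemma 7.** *Let $\mu$ satisfy (I1). Suppose that its image under $\int_u^1a(v)q(v)\,dv$ is zero for every positive nondecreasing step function $a$. Then $\mu$ vanishes on $\mathcal F_u$. In particular, (I1) and (I3) imply that $\mu$ vanishes on $\mathcal F_0$.*

*Proof.* Fix a finite partition of $(u,1)$ into intervals $I_j$. The Laplace transform under $\mu$ of the bounded vector $(\int_{I_j}q)_j$ is analytic and vanishes on an open cone. So this vector has image measure zero. These vectors generate a directed family of $\sigma$-fields whose union generates $\mathcal F_u$.

For the last assertion, note that $\int_0^1aq=C(Q,P)$ when $Q$ is the distribution of $v\mapsto a(v)e$. ∎

Call $e$ *generic* for $\mu$ if, for $|\mu|$-almost every $P$,
$$(P\otimes P)\{(x,x'):x\ne x',\ x_e=x'_e\}=0.$$
By Fubini, almost every $e$ is generic. For such $P$, the restriction of $P$ to each hyperplane $\{x_e=c\}$ is a multiple of a point mass. So for $u\in(0,1]$ there is a unique measure $P_u\le P$ of mass $u$ minimising $\int x_e\,dP_u$. It is the lowest part of $P$ in direction $e$, and it is Borel in $P$.

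### Step 2. The key identity

**Proposition 8.** *Let $\mu$ be invisible and $e$ generic. For all $k\ge0$, $u\in(0,1)$, compactly supported $Q$, and bounded $\mathcal F_u$-measurable $f$,*
$$\int f(P)\,C(Q,P_u)^k\,d\mu(P)=0.$$

*Proof.* The case $k=0$ is Lemma 7. Let $k\ge1$ and assume the statement for smaller exponents, for all $u,Q,f$.

Fix $u$, a measure $Q$ supported in $\mathbb B_r$, and a nondecreasing step function $a:(u,1)\to[a_0,a_1]$ with $a_0>0$. Put
$$A=\int_u^1aq,\qquad B=C(Q,P_u).$$
Both are bounded. By Lemma 7 applied to $B^k\mu$, it suffices to prove
$$\int\varphi^{(k)}(A)\,B^k\,d\mu=0\qquad\text{for all }\varphi\in C_c^\infty(\mathbb R),\tag{7}$$
because $\varphi^{(k)}$ can be any polynomial on the range of $A$. Below, $\kappa$ denotes constants depending only on $\mu,k,u,Q,a,\varphi$.

*A family of transport problems.* For $0<s<a_0/r$ and $v\in[u,1]$, define a compactly supported probability measure $Q_{s,v}$ by
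$$v\,Q_{s,v}=u\,(sI)_\#Q+\int_u^v\delta_{a(t)e}\,dt,$$
and set
$$V(v)=C(Q_{s,v},P_v)+\int_v^1aq.$$
The function $V$ is continuous, with $V(u)=A+sB$ and $V(1)=C(Q_{s,1},P)$.

For $\nu\le P$ of mass $u$, let $q^\nu$ be the increasing rearrangement on $(u,1)$ of $x_e$ under $P-\nu$. Put $O(\nu)=\int_u^1aq^\nu$. If $\nu\le P_v$, then $q^\nu=q$ on $(v,1)$. Optimising over the part $\nu$ sent to $(sI)_\#Q$ therefore gives
$$V(v)=\max\{sC(Q,\nu)+O(\nu):\ \nu\le P_v,\ |\nu|=u\}.\tag{8}$$
In particular, $V$ is nondecreasing. Since $q^\nu\le q$,
$$A-O(\nu)\ \ge\ a_0\int_u^1(q-q^\nu)\ =\ a_0\int x_e\,d(\nu-P_u)\ \ge\ 0.\tag{9}$$

Let $\nu_s$ be the part of $P$ sent to $(sI)_\#Q$ by an optimal plan for $V(1)$. Comparing with $P_u$ in (8) and using (9) gives $\int x_e\,d(\nu_s-P_u)\le\kappa s$. The submeasures of $P$ of mass $u$ form, after normalisation, a $W$-compact set. So uniqueness of $P_u$ gives $\nu_s\to P_u$. Also $sB\le V(v)-A\le sC(Q,\nu_s)$. Consequently
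$$|V(v)-A|\le\kappa s,\qquad\frac{V(1)-A}{s}\to B\quad(s\to0).\tag{10}$$

*A locality estimate.* We claim that if $u<v<1$, $z>0$ and $q(v)-q(u)\ge sz$, then
$$V(1)-V(v)\le2sr\sqrt{M(P)}\;P\big(|x|\ge a_0z/(2r)\big)^{1/2}.\tag{11}$$

Let $\nu'$ be the restriction of $\nu_s$ to $\{x_e\ge q(v)\}$, and let $m=|\nu'|$. Since $P(x_e\le q(u))\ge u$, there is a measure $\nu''\le P-\nu_s$ of mass $m$ carried by $\{x_e\le q(u)\}$.

A point $x$ of $\nu'$ is sent to some $sy$ with $|y|\le r$. A point $x'$ of $\nu''$ is sent to some $a(t)e$. Monotonicity gives $\langle x-x',sy-a(t)e\rangle\ge0$, and hence $|x-x'|\ge a_0z/r$. So one of $\nu',\nu''$ is carried by $\{|x|\ge a_0z/(2r)\}$, and $m$ is at most the $P$-mass of that set.

The measure $\nu=\nu_s-\nu'+\nu''$ is dominated by $P|_{\{x_e<q(v)\}}\le P_v$. Passing from $P-\nu_s$ to $P-\nu$ moves mass upwards, so $O(\nu)\ge O(\nu_s)$. Finally,
$$C(Q,\nu)\ge C(Q,\nu_s)-r\int|x|\,d(\nu'+\nu'')\ge C(Q,\nu_s)-2r\sqrt{mM(P)}.$$
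Now (8) gives (11).

Define
$$\Delta_s(z)=\min\Big\{\frac{V(1)-V(u)}s,\ \ 2r\sqrt{M(P)}\;P\big(|x|\ge a_0z/(2r)\big)^{1/2}\Big\}.$$
Then $V(1)-V(v)\le s\Delta_s(z)$ whenever $q(v)-q(u)\ge sz$. With the convention $q(1)=\infty$, this also holds for $v=1$.

The first entry of the minimum tends to zero by (10). By (I1), (I2), Cauchy–Schwarz and Markov's inequality, the $|\mu|$-integral of the second entry decays faster than every power of $z$. Dominated convergence gives
$$\int\!\!\int_0^\infty(1+z)^k\Delta_s(z)\,dz\,d|\mu|\longrightarrow0\qquad(s\to0).\tag{12}$$

*Cancelling the lower Taylor terms.* Let $u=v_0<\dots<v_N=1$ be a uniform grid. Put
$$y_i=\int_u^1a(t)\,q(\max\{t,v_i\})\,dt\quad(i<N),\qquad y_N=\infty.$$
Then $A=y_0\le y_1\le\cdots$, and $y_i-A\le a_1(q(v_i)-q(u))$. Moreover, $y_i$ and $y_{i+1}$ are $\mathcal F_{v_i}$-measurable. For $i<N$, define
$$p_i(x)=-\frac1{(k-1)!}\int_{y_i}^{y_{i+1}}\varphi^{(k)}(y)\,(x-y)^{k-1}\,dy.$$
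Since $\varphi$ has compact support, integration by parts shows that $p=\sum_ip_i$ is the Taylor polynomial of $\varphi$ at $A$ of degree $k-1$.

Each $p_i(V(v_i))$ is a polynomial of degree less than $k$ in $C(Q_{s,v_i},P_{v_i})$, with bounded $\mathcal F_{v_i}$-measurable coefficients. By induction, its $\mu$-integral is zero. By (I3), the integral of $\varphi(V(1))$ is zero too. Hence
$$\int(\varphi-p)(V(1))\,d\mu=-\int E_N\,d\mu,\qquad E_N=\sum_{i<N}\big[p_i(V(1))-p_i(V(v_i))\big].\tag{13}$$

If $k=1$, then $E_N=0$. If $k\ge2$, the mean value theorem and (10) give
$$|E_N|\le\kappa\sum_{i<N}\big(V(1)-V(v_i)\big)\int_{y_i}^{y_{i+1}}|\varphi^{(k)}(y)|\,(y-A+s)^{k-2}\,dy.$$
Let $\omega_N=\max_i(V(v_{i+1})-V(v_i))$. For $y\in(y_i,y_{i+1})$ we have $q(v_{i+1})-q(u)\ge(y-A)/a_1$. Therefore
$$V(1)-V(v_i)\le\omega_N+s\,\Delta_s\Big(\frac{y-A}{a_1s}\Big).$$
Substituting $y=A+a_1sz$ yields
$$|E_N|\le\kappa\,\omega_N+\kappa s^k\int_0^\infty(1+z)^{k-2}\Delta_s(z)\,dz.$$

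For fixed $s$, continuity of $V$ gives $\omega_N\to0$ boundedly as $N\to\infty$. The left side of (13) does not depend on $N$, so by (12) it is $o(s^k)$. On the other hand, Taylor's theorem and (10) give
$$s^{-k}(\varphi-p)(V(1))\longrightarrow\varphi^{(k)}(A)B^k/k!$$
boundedly. This proves (7). ∎

### Step 3. Successive cuts

**Proposition 9.** *Every invisible measure is zero.*

*Proof.* Let $\mu$ be invisible, let $H=\{x_e<c\}$ with $e$ generic, and put $\xi=P(H)$. Let $g$ be a bounded Borel function vanishing near $0$. We first show that the image $\mu'$ of $g(\xi)\mu$ under $P\mapsto P(\cdot\mid H)$ is invisible.

Conditions (I1) and (I2) are clear. Since $\{\xi\le v\}=\{q(v)\ge c\}$, the variable $\max\{\xi,u\}$ is $\mathcal F_u$-measurable. Apply Proposition 8 with $u=i/n$ and
$$f=g(\xi)\,\xi^{-k}\,\mathbf 1\{i/n<\xi\le(i+1)/n\}.$$
Sum over $1\le i<n$ and let $n\to\infty$. Because $P_\xi=P|_H$, we obtain
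$$\int g(\xi)\,C\big(Q,P(\cdot\mid H)\big)^k\,d\mu=0.$$
This is (I3) for $\mu'$. Directions generic for $\mu$ remain generic for $\mu'$.

Next let $H_1,\dots,H_n$ be open half-spaces with generic normals, and put $G_j=H_1\cap\dots\cap H_j$ and $G_0=\mathbb R^d$. We claim that
$$\text{the image of }\mu\text{ under }(P(G_1),\dots,P(G_n))\text{ is zero.}\tag{14}$$
We argue by induction on $n$, for all invisible measures at once. For $n=0$, the claim says that the total mass is zero.

For the inductive step, put $\xi=P(H_1)$. On $\{\xi=0\}$ the vector is constant, and $\mu(\xi=0)=0$ by Lemma 7. On $\{\xi>0\}$ it is a function of $\xi$ and the numbers $P(H_2\cap\dots\cap H_j\mid H_1)$. These have joint image measure zero, by the induction hypothesis applied to each $\mu'$. This proves (14).

We now choose half-spaces that remove small caps. Let $r_0=N^{1/4}$ and $r_i=r_0(1-i/N)$. At stage $i=1,\dots,N-1$, use finitely many half-spaces $\{x_e<r_i\}$ whose intersection lies in $\mathbb B_{r_{i-1}}$. This is possible because generic directions are dense. Consider the partition into the cells $G_{j-1}\setminus G_j$ and the final set $G_n$.

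- Cells removed at stage $1$ miss the open ball of radius $r_1$.
- A cell removed at stage $i\ge2$ lies in $\mathbb B_{r_{i-2}}\cap\{x_e\ge r_i\}$. Its diameter is at most $2(r_{i-2}^2-r_i^2)^{1/2}\le4N^{-1/4}$.
- The final set lies in $\mathbb B_{2r_0/N}$.

So every bounded continuous $f$ is a bounded pointwise limit of functions $f_N$ that are constant on cells. Each $\int f_N\,dP$ is an affine function of the vector in (14). Hence
$$\int\exp\Big(\mathrm i\int f\,dP\Big)\,d\mu(P)=0.$$
Such $f$ form a vector space, and the maps $P\mapsto\int f\,dP$ generate the Borel $\sigma$-field of $\mathcal P$. Uniqueness of Fourier transforms gives $\mu=0$. ∎

### Step 4. Conclusion

Clearly (a) implies (b).

*(b) implies (c).* For a test measure $Q$, Lemma 5 and bounded convergence give
$$\langle S(Q_\varepsilon;\mathbf P),G_\varepsilon\rangle\longrightarrow\rho\int\big(W(Q,P)^2+\rho^2\big)^{-1/2}d\mathbf P(P).$$
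So the last integral is the same for both laws, for every $\rho>0$. Use the identity
$$(w+\rho^2)^{-1/2}=\pi^{-1/2}\int_0^\infty e^{-t\rho^2}e^{-tw}\,t^{-1/2}\,dt$$
and apply uniqueness of Laplace transforms twice. It follows that $W(Q,P)$ has the same distribution under both laws. Test measures are dense, so this holds for all $Q\in\mathcal P$.

*(c) implies (a).* Fix a compactly supported $Q$. For $t>0$,
$$W((tI)_\#Q,P)^2=t^2M(Q)-2tC(Q,P)+M(P).$$
So the integrals of $\exp(-\lambda M(P)+2\lambda tC(Q,P))$ under the two laws are finite and equal for all $\lambda,t>0$. These Laplace transforms agree on an open subset of $\mathbb R^2$. Hence $(M(P),C(Q,P))$ has the same joint distribution under both laws.

Thus $\mu_R=\mathbf 1_{\{M\le R\}}(\mathbf P-\widetilde{\mathbf P})$ satisfies (I1) and (I3). By Lemma 7, it vanishes on $\mathcal F_0$ for each coordinate direction. Since $\int|x_e|^kdP=\int_0^1|q|^k$ is $\mathcal F_0$-measurable, $\widetilde{\mathbf P}$ also satisfies (1). So $\mu_R$ is invisible, and it is zero by Proposition 9. Let $R\to\infty$.

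For the assertion about $\mathcal P(\Omega)$, translate so that $0$ is an interior point of $\Omega$. Condition (1) is automatic. The preceding argument needs only small $t$, and for such $t$ the centre $(tI)_\#Q$ lies in $\mathcal P(\Omega)$. ∎

## 5. Proof of Theorem 3

For $P,P'\ne Q$, let $\angle_Q(P,P')$ be the angle in $L^2(Q)$ between $v=T_{Q,P}-I$ and $v'=T_{Q,P'}-I$. Then
$$(1-D(Q;\mathbf P))^2=\iint_{P,P'\ne Q}\cos\angle_Q(P,P')\,d\mathbf P\,d\mathbf P.\tag{15}$$

**(a)** The unique constant-speed geodesics from $Q$ to $P$ and $P'$ are $\gamma_t=(I+tv)_\#Q$ and $\gamma'_t=(I+tv')_\#Q$. We recall the proof of the standard identity
$$\lim_{t\downarrow0}W(\gamma_t,\gamma'_t)/t=\|v-v'\|_{L^2(Q)}.$$
The obvious coupling gives the upper bound. For $f\in C_c^\infty$, Taylor expansion along an optimal plan gives
$$\Big|\int f\,d(\gamma_t-\gamma'_t)\Big|\le\|\nabla f\|_{L^2(\gamma_t)}W(\gamma_t,\gamma'_t)+O(t^2).$$
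The left side is $t|\langle\nabla f,v-v'\rangle|+O(t^2)$. Since $v$ and $v'$ lie in the $L^2(Q)$-closure of such gradients [2, §8.5], the lower bound follows.

The map $F$ sends these geodesics to the unique geodesics from $FQ$ to $FP$ and $FP'$. It therefore multiplies $\|v\|$, $\|v'\|$ and $\|v-v'\|$ by the same constant. So it preserves angles, and (15) proves (a).

**(b)** Since $D(Q;\delta_P)=\mathbf 1\{Q=P\}$, the map $F$ is injective. Applying (15) to $(\delta_P+\delta_{P'})/2$ shows that $F$ preserves angles. Also $W(P,P')\le\|v-v'\|$. So each angle of a triangle in $\mathcal P^{ac}$ is at least the corresponding angle of the Euclidean triangle with the same side lengths.

Let $Q^b$ be the translate of $Q$ by $b\ne0$, and suppose that $P\in\mathcal P^{ac}$ is not a translate of $Q$. Translating a marginal preserves optimality. Hence the angles of the triangle $Q,Q^b,P$ equal those of its Euclidean comparison triangle, which is nondegenerate.

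The angles of the image triangle therefore sum to $\pi$. Each is at least its comparison angle, so each equals it. The two comparison triangles are thus similar. Writing $r(Q,P)=W(FQ,FP)/W(Q,P)$, we obtain $r(Q,P)=r(Q,Q^b)$.

Since $b$ and $P$ were arbitrary, $r(Q,\cdot)$ is constant on $\mathcal P^{ac}\setminus\{Q\}$. By symmetry of $r$, the constant does not depend on $Q$. ∎

## 6. Proof of Corollary 4

The map $J$ is continuous and takes values in $\mathcal K(2,L)$ for some $L=L(d)$. It is injective because $\tau$ is injective and the Fourier transform of $U$ is nonzero on a dense set. An injective Borel map between Polish spaces sends Borel sets to Borel sets, so $J_\#\mathbf P$ determines $\mathbf P$. Theorem 1 gives the first assertion.

For the second, fix a dense sequence of test measures $Q_j$ and put
$$\Delta(\mathbf P,\widetilde{\mathbf P})=\sum_{j\ge1}2^{-j}\,\big|D(Q_j;J_\#\mathbf P)-D(Q_j;J_\#\widetilde{\mathbf P})\big|.$$
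For atomless laws, the depth is continuous in $Q$ [1, §5.4]. Hence $\Delta=0$ if and only if the laws coincide.

Let $\Delta_n$ be the same statistic for the empirical laws of two i.i.d. samples of size $n$. Each empirical $S(Q_j;\cdot)$ is an average of i.i.d. Hilbert-space vectors of norm at most one. Therefore $\mathbb E|\Delta_n-\Delta|\le2n^{-1/2}$. By Markov's inequality, the test that rejects when $\Delta_n>n^{-1/4}$ has both error probabilities tending to zero. ∎
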